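\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_{p}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\ee}{\mathrm{e}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{\textbf{Remark}}

\begin{document}

\title{A Large Sieve and Sums along Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f\in\Z[T]$ have degree $d>1$, and let $F$ be a nonsingular integral form of degree $e>1$ in $n+1\geq 2$ variables. Bonolis proved that $F(\bx)\in f(\Z)$ for $O(B^{n+\frac{1}{n+2}}(\log B)^{\frac{n+1}{n+2}})$ integer vectors $\bx$ of height at most $B$. We give a short proof of this theorem, with a slightly smaller power of the logarithm, that uses neither $\ell$-adic sheaves nor Deligne's estimates. The main tool is a large sieve inequality which reduces the problem to a second moment along lines, for which Weil's bound in one variable is enough.
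\end{abstract}

\section{Introduction}
In applications of the square sieve and its relatives, most of the work usually goes into bounding complete exponential sums in many variables. For the equation $f(t)=F(\bx)$ we show that these bounds can be replaced by two simpler statements:
\begin{itemize}
\item[$(i)$] a large sieve inequality in which each frequency is weighted by the number of short linear relations that it satisfies (Lemma \ref{lem:sieve});
\item[$(ii)$] a mean square estimate for the values of $F$ along parallel lines modulo $p$ (Proposition \ref{prop:lines}).
\end{itemize}
This leads to a new proof of the main theorem of \cite{Bon21}.

\begin{thm}[Bonolis]\label{thm:main}
Let $n\geq 1$. Suppose that $f\in\Z[T]$ has degree $d>1$ and that $F\in\Z[X_0,\dots,X_n]$ is a form of degree $e>1$ defining a smooth projective hypersurface. Let $N(f,F,B)$ be the number of $\bx\in\Z^{n+1}$ with $\max_i|x_i|\leq B$ and $F(\bx)\in f(\Z)$. Then, for $B\geq 2$,
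\[
N(f,F,B)\ll_{d,e,n,\|f\|,\|F\|}B^{n+\frac{1}{n+2}}(\log B)^{\frac{n+1}{n+2}},
\]
where $\|f\|$ and $\|F\|$ are the largest absolute values of the coefficients of $f$ and $F$.
\end{thm}

\begin{rem}
The classical large sieve gives the exponent $n+\frac12$ (\cite[Chapter 13]{Ser97}). For $f=T^d$ the exponent $n+\frac{1}{n+2}$ goes back to Munshi \cite{Mun09}, who extended Heath-Brown's square sieve \cite{HB84}; see \cite[Remark 1]{Bon21} for a correction. The proof in \cite{Bon21} decomposes the indicator function of $f(\Fp)$ into trace functions, bounds their twisted sums in $n+1$ variables by cohomological methods, and treats separately the frequencies on the dual variety. The same exponent has since been obtained for more general equations in \cite{BoP24}, \cite{BPW25} and \cite{BSW26}. These proofs also rest on Deligne's work, the last two through the Katz--Laumon stratification. We neither use nor reprove the trace function estimates of \cite{Bon21}.
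\end{rem}

We deduce Theorem \ref{thm:main} from the following two bounds.

\begin{thm}\label{thm:two}
Under the hypotheses of Theorem \ref{thm:main}, and for every $\varepsilon>0$,
\begin{align}
N(f,F,B)&\ll_{f,F}B^{n+\frac{1}{n+2}}(\log B)^{1-\frac{1}{d-1}},\label{eq:first}\\
N(f,F,B)&\ll_{f,F,\varepsilon}B^{n+\frac1d+\varepsilon}.\label{eq:second}
\end{align}
\end{thm}

\begin{rem}
The main point is \eqref{eq:first}. It has the required power of $B$ for every $d$, and it implies Theorem \ref{thm:main} when $d\leq n+2$. The bound \eqref{eq:second} is a routine consequence of the Bombieri--Pila theorem, obtained by slicing as in \cite{Pil95}. We need it only because the power of $\log B$ in \eqref{eq:first} is too large for large $d$. When $d\geq 4$ and $d\mid e$, the global determinant method reaches the exponent $n$ (\cite{BCSSV25}).
\end{rem}

\subsubsection*{Notation and quoted results}
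We put $m=n+1$, $|\bx|=\max_i|x_i|$ and $\ee(z)=\exp(2\pi iz)$, and we write $\E$ for an average over a finite set. For $\xi\in(\mathbb{R}/\Z)^m$, $\|\xi\|$ is the distance to $0$ induced by $|\cdot|$, and $\ord\xi$ is the additive order. For $\bh\in\Z^m$, the pairing $\langle\bh,\xi\rangle$ takes values in $\mathbb{R}/\Z$. Implied constants may depend on $f$ and $F$. This agrees with Theorem \ref{thm:main}, since only finitely many pairs $(f,F)$ have given $d,e,n,\|f\|,\|F\|$.

A form is \emph{nonsingular} if its partial derivatives have no common nontrivial zero over the algebraic closure. Our $F$ is nonsingular over $\mathbb{Q}$, and hence modulo every large prime, by the Nullstellensatz. We shall use the elementary fact that a nonzero polynomial of degree $D$ in $m$ variables over a field has at most $D|I|^{m-1}$ zeros in a finite grid $I^m$. We also quote four classical theorems.
\begin{itemize}
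\item[(W)] \emph{Weil's bounds} (see \cite[Chapters II and III]{Sch76} for elementary proofs). If $P\in\Fp[S]$ is nonconstant and squarefree, and $\chi$ is a nontrivial multiplicative character with $\chi(0)=0$, then $|\sum_{s\in\Fp}\chi(P(s))|\leq(\deg P-1)\sqrt p$. An absolutely irreducible polynomial of degree $D$ in $\Fp[X,Y]$ has $p+O_D(\sqrt p)$ zeros in $\Fp^2$.
\item[(BN)] \emph{The Bertini--Noether theorem} (\cite[Proposition 9.4.3]{FJ08}). An absolutely irreducible polynomial over a number field remains absolutely irreducible modulo all but finitely many prime ideals.
\item[(L)] \emph{Landau's prime ideal theorem} (\cite{Lan03}). A number field $K$ has $z/\log z+O_K(z/(\log z)^2)$ prime ideals of norm at most $z$.
\item[(BP)] \emph{The Bombieri--Pila theorem} (\cite[Theorem 5]{BP89}). An absolutely irreducible plane curve of degree $D\geq 2$ has $O_{D,\varepsilon}(R^{1/D+\varepsilon})$ integer points in $[-R,R]^2$, for $R\geq1$.
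\end{itemize}

\subsubsection*{Organization of the paper}
Section \ref{sec:sieve} contains the large sieve inequality and Section \ref{sec:lines} the estimates modulo $p$. Theorems \ref{thm:two} and \ref{thm:main} are proved in Section \ref{sec:proof}.

\section{The large sieve}\label{sec:sieve}
\subsubsection*{The classical inequality}
In its dual form, the large sieve in dimension $m$ (\cite{Gal73}) states that
\[
\sum_{|\bx|\leq B}\Big|\sum_{\ord\xi\leq Q}c_\xi\,\ee(\langle\bx,\xi\rangle)\Big|^2\ll_m(B^m+Q^{2m})\sum_{\xi}|c_\xi|^2 ,
\]
so one can sieve with moduli up to $Q=B^{1/2}$. There are only $O(Q^{m+1})$ frequencies, which suggests going up to $Q=B^{m/(m+1)}$. This is the range needed for Theorem \ref{thm:main}. However, Zhao \cite{Zha05} showed that $Q^{2m}$ cannot be replaced by $Q^{m+1}$, because the frequencies cluster along rational subtori.

\subsubsection*{A weighted inequality}
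The next lemma shows that such clustering is the only obstruction.

\begin{lem}\label{lem:sieve}
Let $H\geq3$ be an integer, $Q=H^m$ and $B=H^{m+1}$. For any complex numbers $c_\xi$, indexed by the points $\xi\in(\mathbb{R}/\Z)^m$ of order at most $Q$,
\[
\sum_{|\bx|\leq B}\Big|\sum_{\xi}c_\xi\,\ee(\langle\bx,\xi\rangle)\Big|^2\ll_m B^m\sum_{|\bh|\leq H}\ \sum_{\xi:\,\langle\bh,\xi\rangle=0}|c_\xi|^2 ,
\]
where $\bx$ and $\bh$ run over $\Z^m$.
\end{lem}

\begin{proof}
Fix a Schwartz function $W\geq0$ on $\mathbb{R}^m$ such that $W\geq1$ on $[-1,1]^m$ and $\widehat W$ is supported in $[-1,1]^m$. For instance, take a multiple of $|\widehat\varphi|^2$, where $\varphi\geq0$ is a bump function supported close to the origin. By Poisson summation, $\sum_{\bx}W(\bx/B)\ee(\langle\bx,\theta\rangle)$ is $O(B^m)$, and it vanishes unless $\|\theta\|\leq1/B$. Insert the weight $W(\bx/B)$, expand the square and use $2|c_\xi c_{\xi'}|\leq|c_\xi|^2+|c_{\xi'}|^2$. This bounds the left hand side by a constant times
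\[
B^m\sum_\xi R(\xi)|c_\xi|^2,\qquad\text{where}\quad R(\xi):=|\{\xi':\ord\xi'\leq Q,\ \|\xi-\xi'\|\leq1/B\}| .
\]
Two distinct points of the same order $j\leq Q$ are at distance at least $1/Q>2/B$. So $R(\xi)$ counts at most one $\xi'$ of each order $j$. If it counts one, then $\|j\xi\|=\|j(\xi-\xi')\|\leq Q/B=1/H$. Let $J\in[Q,2Q]$ be a multiple of $\ord\xi$. A second application of Poisson summation gives
\[
R(\xi)\leq\sum_{j=1}^{J}\sum_{\by\in\Z^m}W\big(H(j\xi+\by)\big)
=H^{-m}\sum_{|\bh|\leq H}\widehat W(\bh/H)\sum_{j=1}^J\ee(j\langle\bh,\xi\rangle).
\]
The inner sum is $J$ if $\langle\bh,\xi\rangle=0$, and $0$ otherwise. Since $J\leq2H^m$, we obtain
\[
R(\xi)\ll|\{\bh:|\bh|\leq H,\ \langle\bh,\xi\rangle=0\}|,
\]
and the lemma follows.
\end{proof}

\begin{rem}
The reduction to $R(\xi)$ is standard. It is used in \cite{Zha05}, where the number of neighbours is then replaced by its maximum. The passage from simultaneous approximations of $\xi$ to linear relations is an instance of Khintchine's transference principle.
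\end{rem}

\section{Sums along lines and values of \texorpdfstring{$f$ modulo $p$}{f modulo p}}\label{sec:lines}
\subsubsection*{The values of $F$ on parallel lines}
Once a direction $\bh$ has been fixed, we write $F_{\bx}(S):=F(\bx+S\bh)$. Since $F$ is homogeneous,
\begin{equation}\label{eq:scale}
F_{\lambda\bx}(\lambda S)=\lambda^eF_{\bx}(S).
\end{equation}

\begin{lem}\label{lem:generic}
Let $\Bbbk$ be a field of characteristic $0$ or greater than $e$ over which $F$ is nonsingular, and let $\bh\in\Bbbk^m\setminus\{\mathbf 0\}$. There is a nonzero polynomial $\Delta$ over $\Bbbk$, of degree $O_e(1)$, such that $F_{\bx}$ is nonconstant and has no repeated root whenever $\Delta(\bx)\neq0$.
\end{lem}

\begin{proof}
After a linear change of variables we have $\bh=(1,0,\dots,0)$. The form $F$ involves $X_0$, since otherwise $\bh$ would be a singular point. It has no repeated factor, since the zeros of such a factor would be singular points. So, as a polynomial in $X_0$ over $\Bbbk(X_1,\dots,X_n)$, it is nonconstant and, by Gauss's lemma, squarefree. The assumption on the characteristic makes it separable. Take for $\Delta$ the product of its leading coefficient and its discriminant.
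\end{proof}

\begin{prop}\label{prop:lines}
Let $p>e$ be a prime modulo which $F$ is nonsingular. For every subset $U\subset\Fp$ and every $\bh\in\Fp^m\setminus\{\mathbf 0\}$,
\[
\E_{\bx\in\Fp^m}\Big|\E_{s\in\Fp}1_U\big(F(\bx+s\bh)\big)-\frac{|U|}{p}\Big|^2\ll_{e}\frac1p .
\]
\end{prop}

\begin{proof}
Put $M(\bx):=|\{s\in\Fp:F_{\bx}(s)\in U\}|-|U|$. For $\lambda\neq0$ the map $\bx\mapsto\lambda\bx$ permutes $\Fp^m$, so we have to show that
\[
\E_{\bx\in\Fp^m}\ \E_{\lambda\in\Fp^\times}M(\lambda\bx)^2\ll p .
\]
The $\bx$ with $\Delta(\bx)=0$ have density $O(1/p)$ and $|M|\leq p$, so they contribute $O(p)$.

Now fix $\bx$ with $\Delta(\bx)\neq0$. For each multiplicative character $\chi$, with $\chi(0)=0$, put
\[
a_\chi:=\sum_{s\in\Fp}\chi(F_{\bx}(s)),\qquad b_\chi:=\frac1{p-1}\sum_{u\in U}\overline\chi(u).
\]
Then $1_U=\sum_\chi b_\chi\chi$ on $\Fp^\times$ and $\sum_\chi|b_\chi|^2\leq1$. Since $F_{\bx}$ has at most $e$ roots, the trivial character satisfies $a_1b_1=|U|+O(1)$, and \eqref{eq:scale} gives
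\[
M(\lambda\bx)=\sum_{s\in\Fp}1_U\big(\lambda^eF_{\bx}(s)\big)-|U|=\sum_{\chi\neq1}a_\chi b_\chi\chi(\lambda^e)+O(1).
\]
The map $\lambda\mapsto\lambda^e$ is at most $e$-to-one. Therefore, by orthogonality and (W),
\[
\E_{\lambda\in\Fp^\times}M(\lambda\bx)^2\ll1+\E_{c\in\Fp^\times}\Big|\sum_{\chi\neq1}a_\chi b_\chi\chi(c)\Big|^2=1+\sum_{\chi\neq1}|a_\chi|^2|b_\chi|^2\ll p .\qedhere
\]
\end{proof}

\subsubsection*{The residues missed by $f$}
We shall take $U=f(\Fp)$, and all we need to know about this set is its size.

\begin{lem}\label{lem:values}
There is a number field $K$, depending only on $f$, such that
\[
1-\frac{|f(\Fp)|}{p}\geq\frac{r(p)}{d}-O(p^{-1/2}),
\]
where $r(p)$ is the number of prime ideals of $K$ of norm $p$.
\end{lem}

\begin{proof}
The polynomial $f(X)-f(Y)$ is separable of degree $d\geq2$ in $X$. So it has an irreducible factor $G\neq X-Y$ over $\overline{\mathbb{Q}}$, which we take monic in $X$. Let $K$ be the field generated by the coefficients of $G$.

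We may assume that $p$ is large. The coefficients of $G$ are then integral above $p$ and generate the ring $\mathcal{O}_K/p\mathcal{O}_K$. Hence the prime ideals of norm $p$ give $r(p)$ distinct reductions of $G$ in $\Fp[X,Y]$. These divide $f(X)-f(Y)$, differ from $X-Y$, and are absolutely irreducible by (BN). By B\'ezout's theorem, the corresponding curves meet each other and the diagonal in $O(1)$ points. Writing $\nu(z):=|\{t\in\Fp:f(t)=z\}|\leq d$, we deduce from (W) that
\[
r(p)p-O(\sqrt p)\leq\sum_{z\in f(\Fp)}\nu(z)(\nu(z)-1)\leq d\sum_{z\in f(\Fp)}(\nu(z)-1)=d\big(p-|f(\Fp)|\big).\qedhere
\]
\end{proof}

We have $r(p)\leq[K:\mathbb{Q}]$, and only $O(\sqrt z)$ prime ideals of norm at most $z$ have composite norm. So (L) and partial summation give, for large $z$,
\begin{equation}\label{eq:landau}
|\{p\in(z,2z]:r(p)\geq1\}|\gg\frac{z}{\log z},\qquad\sum_{p\leq z}\frac{r(p)}p=\log\log z+O(1).
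\end{equation}

\subsubsection*{Remarks and related works}
\begin{itemize}
\item[$(i)$] By Parseval's identity, Proposition \ref{prop:lines} is a second moment bound for the Fourier transform of $1_U\circ F$ on the hyperplane orthogonal to $\bh$. The closest earlier result is due to Bonolis, Pierce and Woo \cite[Section 5]{BPW25}; see also \cite{BSW26}. They prove such a bound for their sieve weights, and use it for the components of the Katz--Laumon strata that lie in a hyperplane. With Lemma \ref{lem:sieve}, this second moment is the only estimate for the Fourier transform that is needed.
\item[$(ii)$] Averages over short shifts $\bh$ also appear in the $q$-analogue of van der Corput's method, which is combined with the power sieve and Deligne's estimates in \cite{HP12}.
\item[$(iii)$] The last step in the proof of Lemma \ref{lem:values} is the counting argument used by Cameron and Cohen \cite{CC92} for permutations without fixed points.
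\end{itemize}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Let $\mathcal{A}$ be the set counted by $N(f,F,B)$. We may assume that it is not empty and that $B$ is large.

\subsubsection*{Proof of \eqref{eq:first}}
Increasing $B$ by a bounded factor, we may suppose that $B=H^{m+1}$ for a large integer $H$. Put $Q=H^m$. For each prime $p$, let $\rho_p$ be the proportion of $\bx\in\Fp^m$ with $F(\bx)\in f(\Fp)$. It is positive because $\mathcal{A}$ is not empty. Define
\[
\Phi_p(\bx):=\frac{1_{f(\Fp)}(F(\bx))}{\rho_p}-1,\qquad g(p):=\frac1{\rho_p}-1 .
\]
For squarefree $q$, put $\Phi_q:=\prod_{p\mid q}\Phi_p$ and $g(q):=\prod_{p\mid q}g(p)$. The $\Phi_p$ are essentially the weights of \cite{Bon21}. Composite moduli serve to gain a power of the logarithm, as in \cite[Chapter 13]{Ser97}.

The function $\Phi_p$ has mean $0$ and mean square $g(p)$, and it equals $g(p)$ on $\mathcal{A}$. Hence $\Phi_q=g(q)$ on $\mathcal{A}$ and, by the Chinese remainder theorem,
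\[
\Phi_q(\bx)=\sum_{\ord\xi=q}c_\xi\,\ee(\langle\bx,\xi\rangle),\qquad\text{with}\quad\sum_{\ord\xi=q}|c_\xi|^2=g(q).
\]
Averaging in the direction $\bh\in\Z^m$ keeps exactly the frequencies with $\langle\bh,\xi\rangle=0$. So Parseval's identity gives
\[
v_q(\bh):=\sum_{\substack{\ord\xi=q\\ \langle\bh,\xi\rangle=0}}|c_\xi|^2=\E_{\bx\bmod q}\Big|\E_{s\bmod q}\Phi_q(\bx+s\bh)\Big|^2 .
\]
In particular, $v_q(\bh)$ is multiplicative in $q$.

Let $p$ be large and $\bh\not\equiv\mathbf 0\bmod p$. For $U=f(\Fp)$, the left hand side in Proposition \ref{prop:lines} equals $\rho_p^2v_p(\bh)+(\rho_p-|U|/p)^2$. Since $|f(\Fp)|\geq p/d$, it follows that
\begin{equation}\label{eq:local}
\rho_p=\frac{|f(\Fp)|}{p}+O(p^{-1/2})\gg1,\qquad v_p(\bh)\ll\frac1p .
\end{equation}
Lemma \ref{lem:values} now gives $1-\rho_p\geq r(p)/d-O(p^{-1/2})$. If $r(p)\geq1$, this also shows that $\rho_p\leq(d-1)/d+O(p^{-1/2})$. As $g(p)=(1-\rho_p)/\rho_p$, we obtain for all primes
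\begin{equation}\label{eq:g}
0\leq g(p)\ll1,\qquad g(p)\geq\frac{r(p)}{d-1}-O(p^{-1/2}).
\end{equation}

We sieve with the moduli
\[
\mathcal{Q}:=\{kp:\ k\leq H/2\text{ squarefree},\ p\text{ prime},\ r(p)\geq1,\ Q/2<kp\leq Q\}.
\]
Since $m\geq2$, we have $p>Q/H\geq H$. So $q=kp$ is squarefree and determines $k$ and $p$, and $g(p)\gg1$ by \eqref{eq:g}. The function $\sum_{q\in\mathcal{Q}}\Phi_q$ is equal to $L:=\sum_{q\in\mathcal{Q}}g(q)$ on $\mathcal{A}$. Thus Lemma \ref{lem:sieve} yields
\begin{equation}\label{eq:sieved}
|\mathcal{A}|L^2\leq\sum_{|\bx|\leq B}\Big|\sum_{q\in\mathcal{Q}}\Phi_q(\bx)\Big|^2\ll B^m\sum_{q\in\mathcal{Q}}\sum_{|\bh|\leq H}v_q(\bh).
\end{equation}

Fix $q=kp\in\mathcal{Q}$. If $\xi$ has order $k$, the condition $\langle\bh,\xi\rangle=0$ restricts $\bh$ to $k^{m-1}$ classes modulo $k$. As $k\leq H$, it holds for $O(H^m/k)$ vectors with $|\bh|\leq H$. Therefore $\sum_{|\bh|\leq H}v_k(\bh)\ll g(k)Q/k$. Moreover, a vector with $0<|\bh|\leq H$ is nonzero modulo $p$. Separating $\bh=\mathbf 0$ and using \eqref{eq:local}, we find
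\[
\sum_{|\bh|\leq H}v_q(\bh)\ll g(q)+\frac1p\sum_{|\bh|\leq H}v_k(\bh)\ll g(q)+g(k)\frac{Q}{kp}\ll g(q).
\]
So \eqref{eq:sieved} becomes
\begin{equation}\label{eq:AL}
|\mathcal{A}|\ll B^m/L .
\end{equation}

It remains to bound $L$ from below. Put $y=H/2$. By the first part of \eqref{eq:landau},
\[
L\gg\frac{Q}{\log Q}\sum_{\substack{k\leq y\\k\text{ squarefree}}}\frac{g(k)}k .
\]
We compare this sum with an Euler product in the usual way. Let $z=y^\eta$, and let $\sum'$ run over the squarefree integers composed of primes at most $z$. Then
\[
\Pi:={\sum_k}'\,\frac{g(k)}k=\prod_{p\leq z}\Big(1+\frac{g(p)}p\Big),\qquad
{\sum_k}'\,\frac{g(k)}k\log k\leq\Pi\sum_{p\leq z}\frac{g(p)\log p}p\leq\frac{\Pi}{2}\log y ,
\]
provided that the constant $\eta>0$ is small enough, because $g(p)\ll1$. Hence the terms with $k>y$ account for at most half of $\Pi$. By \eqref{eq:g} and the second part of \eqref{eq:landau}, $\Pi\gg(\log B)^{1/(d-1)}$. Consequently
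\[
L\gg Q(\log B)^{\frac1{d-1}-1}.
\]
Since $B^m/Q=B^{n+\frac1{n+2}}$, the bound \eqref{eq:first} follows from \eqref{eq:AL}.\qed

\subsubsection*{Proof of \eqref{eq:second}}
Fix $\bh\in\Z^m$ with $F(\bh)\neq0$, so that every $F_{\by}(S)=F(\by+S\bh)$ has degree $e$. Call $\by$ \emph{good} if $F_{\by}$ and $f$ have no common critical value in $\mathbb{C}$. The other $\by$ are the zeros of the polynomial $\prod_c\Disc_S(F_{\by}(S)-c)$, where $c$ runs over the critical values of $f$. This polynomial is not identically zero. Indeed, Lemma \ref{lem:generic} provides $\by_0$ such that the critical values of $F_{\by_0}$ are nonzero. Replacing $\by_0$ by $\lambda\by_0$ multiplies them by $\lambda^e$, by \eqref{eq:scale}, so $\lambda\by_0$ is good for large $\lambda$.

If $\by$ is good, then $f(T)-F_{\by}(S)$ is irreducible over $\mathbb{C}$. We recall the classical argument. Remove from $\mathbb{C}$ the critical values of both polynomials. Over the remaining set, the curve $f(t)=F_{\by}(s)$ is a covering with fibre $f^{-1}(z)\times F_{\by}^{-1}(z)$. The fundamental group acts transitively on each factor, and it is generated by loops around the removed points. Each of these loops acts trivially on one of the two factors. So the monodromy group is the product of two transitive groups, and the covering is connected. As $f(T)-F_{\by}(S)$ has no repeated factor, it is irreducible.

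This curve has degree $D=\max(d,e)$. If $|\by|\ll B$, its points with $|s|\leq B$ satisfy $|t|\ll B^{e/d}$, so they lie in a square of side $O(B^{D/d})$. By (BP), for good $\by$ there are $O_\varepsilon(B^{1/d+\varepsilon})$ integers $|s|\leq B$ with $F_{\by}(s)\in f(\Z)$.

Finally, each $\bx\in\mathcal{A}$ can be written as $\by+s\bh$ in at least $B$ ways, with $s$ and $\by$ integral, $|s|\leq B$ and $|\by|\leq(1+|\bh|)B$. There are $O(B^{n+1})$ such $\by$, and all but $O(B^n)$ of them are good. Thus
\[
B|\mathcal{A}|\ll_\varepsilon B^{n+1}\cdot B^{\frac1d+\varepsilon}+B^n\cdot B,
\]
which is \eqref{eq:second}.\qed

\subsubsection*{End of the proof of Theorem \ref{thm:main}}
If $d\leq n+2$, we use \eqref{eq:first} and note that $1-\frac1{d-1}\leq\frac n{n+1}$. If $d\geq n+3$, we use \eqref{eq:second} with $\varepsilon=\frac1{n+2}-\frac1{n+3}$. In both cases
\[
N(f,F,B)\ll B^{n+\frac1{n+2}}(\log B)^{\frac n{n+1}} .
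\]
Since $\frac n{n+1}<\frac{n+1}{n+2}$, Theorem \ref{thm:main} follows.\qed

\end{document}
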